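\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\ch}{\textsc{Consensus-Halving}}
\newcommand{\eol}{\textsc{End-of-Line}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\mux}{mux}

\title{Consensus-Halving: When Exactly Does It Get Easier?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\eps$-Consensus-Halving problem asks for a division of an interval into two portions, using at most $n$ cuts, whose values differ by at most $\eps$ for each of $n$ agents. Filos-Ratsikas, Hollender, Sotiraki and Zampetakis proved that it is PPA-hard for inverse-polynomial $\eps$ when every agent is uniform on two blocks.

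We locate the boundary of tractability for agents with a single block, in two respects. First, the problem remains PPA-complete even if \emph{only two block lengths occur}, in the ratio $D:D+1$ for an integer $D$. With one length, a greedy algorithm solves it exactly. Second, we solve every single-block instance in time $2^{O(1/\eps)}$ times a polynomial. A linear-size reduction shows that this exponent is optimal up to a constant factor, unless End-of-Line has subexponential algorithms. Under that hypothesis, the single-block problem is solvable in polynomial time for $\eps=\Omega(1/\log n)$, and not for $\eps=o(1/\log n)$.
\end{abstract}

\section{Introduction}

In the \emph{Consensus-Halving problem} \cite{SS}, $n$ agents have probability measures on $[0,1]$. We must cut the interval at most $n$ times and label the pieces ``$+$'' or ``$-$'', so that each agent sees the same value in both labels. The Hobby--Rice theorem \cite{HR} says that this is always possible. Finding such a division, even up to a small error $\eps$, is complete for the class PPA \cite{Pap}, as shown by Filos-Ratsikas and Goldberg \cite{FG18,FG19}.

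Filos-Ratsikas, Hollender, Sotiraki and Zampetakis \cite{FHSZ} asked how simple the valuations must be for the problem to become easy. Their main theorem gives PPA-hardness, for inverse-polynomial $\eps$, when each agent is uniform on a union of two intervals. For \emph{single-block} valuations, where each agent is uniform on one interval, they gave a polynomial-time algorithm for $\eps=1/2$ and left the general case open. How little can the agents differ in a hard instance? And what does it cost to reach a given precision $\eps$?

\subsection{Our Results}

\begin{itemize}
\item[$\blacktriangleright$] We prove that $\eps$-\ch\ is PPA-complete for inverse-polynomial $\eps$, even when all valuations are single-block and, after rescaling, \emph{every block has length $D$ or $D+1$} (Theorem~\ref{thm:hard}). An agent is then described by one position and one bit. The number of lengths is optimal, since instances with one length can be solved exactly in polynomial time (Proposition~\ref{prop:one}).

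\item[$\blacktriangleright$] We give a deterministic algorithm for all single-block instances that uses at most $n$ cuts and runs in time $2^{O(1/\eps)}\poly(L)$, where $L$ is the input length (Theorem~\ref{thm:alg}). It needs no bound on the heights of the blocks or on their overlap.

\item[$\blacktriangleright$] We reduce \eol\ instances of size $m$ to single-block instances with $O(m)$ agents and $\eps=\Omega(1/m)$ (Theorem~\ref{thm:eol}). If \eol\ requires exponential time, then the exponent $1/\eps$ is optimal, and the problem stops being polynomial exactly at $\eps=\Theta(1/\log n)$ (Corollary~\ref{cor:tight}).
\end{itemize}

\subsection{Discussion and Related Work}

Later hardness results have increased $\eps$ at the price of more blocks. Deligkas, Fearnley, Hollender and Melissourgos \cite{DFHM} proved PPA-completeness for every $\eps<1/5$ with three blocks per agent. Thus our algorithm cannot extend to three blocks unless all of PPA is solvable in polynomial time. Liu, Xing and Yan \cite{LXY} reached every fixed $\eps<1/3$ with four blocks, and placed the problem in PPAD at $\eps=1/3$. Like ours, their gates consist of several agents who together force as many cuts as they add to the budget.

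On the algorithmic side, \cite{FHSZ} also solves single-block instances in time $(M/\eps)^{O(d)}\poly(n)$, if the densities are at most $M$ and at most $d$ blocks overlap. Alon and Graur \cite{AG} handle general valuations in polynomial time with more than $n$ cuts.

We use several existing ideas. The outer argument of the PPA-hardness proof (Section~\ref{sec:tucker}) is that of \cite{FHSZ}, which builds on \cite{FG18,FG19} and on the sampling technique of \cite{CDT}. Our contribution there is a way to compute with single blocks of two lengths. The algorithm trims its tables in the manner of \cite{IK}. Its main lemma is a potential argument inspired by the analysis of light spanners \cite{CW,BLW}. Section~\ref{sec:eol} uses three-valued logic, as in \textsc{Pure-Circuit} \cite{Pure}, and the path embedding idea of \cite{HPV}. Rubinstein \cite{Rub} gave a quasilinear reduction from \eol\ to generalized circuits. We give a direct construction, which loses no logarithmic factors.

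\section{Preliminaries}

A \emph{labeling} is a right-continuous step function $s$ with values in $\{+1,-1\}$. Its discontinuities are its \emph{cuts}. We write $s(I)=\int_I s$ and $F(x)=\int_0^x s$, and $|I|$ denotes the length of $I$.

\begin{definition}[Single-block $\eps$-\ch]
We are given $\eps\in(0,1)$ and $n$ open intervals $I_1,\dots,I_n\subseteq[0,1]$ with rational endpoints, called \emph{blocks}. A solution is a labeling with at most $n$ cuts such that $|s(I_i)|\le\eps|I_i|$ for all $i$.
\end{definition}

The definition is invariant under rescaling, so our reductions use longer domains. A labeling with at most $n$ cuts and $s(I_i)=0$ for all $i$ always exists \cite{HR}, and the problem lies in PPA \cite{FFGZ}. We reduce from the following two problems.

\begin{definition}[\textsc{high-D-Tucker}]
We are given a circuit computing $\lambda:[8]^N\to\{\pm1,\dots,\pm N\}$. It satisfies $\lambda(\bar z)=-\lambda(z)$ whenever some coordinate of $z$ is $1$ or $8$, where $\bar z_i=9-z_i$. We must find $z,z'$ with $\|z-z'\|_\infty\le1$ and $\lambda(z)=-\lambda(z')$.
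\end{definition}

This problem is PPA-complete \cite[Theorem~1]{FHSZ}.

\begin{definition}[\eol]
We are given circuits $S,P:\{0,1\}^k\to\{0,1\}^k$ with $P(0)=0\ne S(0)$. We must find $x$ with $P(S(x))\ne x$ or $S(P(x))\ne x\ne0$. The \emph{size} $m$ of the instance is $k$ plus the number of gates, which have fan-in at most two.
\end{definition}

\section{\ch\ with two block lengths is PPA-hard}

\begin{theorem}\label{thm:hard}
$\eps$-\ch\ is PPA-complete for inverse-polynomial $\eps$, even if every agent has a single block and, after rescaling, each block has length $D$ or $D+1$ for a polynomially bounded integer $D$.
\end{theorem}

The copying argument of \cite{FFGZ,FHSZ} extends this to larger errors and more cuts.

\begin{corollary}\label{cor:copies}
For every constant $\gamma\in(0,1)$, Theorem~\ref{thm:hard} holds with $\eps=n^{-\gamma}$, even if $n+n^{1-\gamma}$ cuts are allowed.
\end{corollary}

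\begin{proof}
Given an instance with $n_0$ agents and error $\eps_0$, put $c=\lceil n_0/\eps_0\rceil^{\lceil1/\gamma\rceil}$ copies side by side. For $n=cn_0$ we have $n^{-\gamma}\le\eps_0$ and $n^{1-\gamma}<c$. So some copy is solved with at most $n_0$ cuts.
\end{proof}

\subsection{Overview of the reduction}

The graph of $F$ is a zigzag with slopes $\pm1$ that turns at the cuts. A single-block agent requires $F$ to have almost the same height at two points. A chain of agents therefore carries a height along the domain, and we store numbers as differences of heights.

We mark points of the domain, which divide it into cells. Most cells are longer than the height difference that they span, so each of these must contain a cut. The remaining cells are called \emph{contacts}. A gate has three contacts and can afford one more cut. The position of that cut depends on a comparison, and it determines the slope of $F$ on the middle contact.

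To use only two lengths, we fold the domain into rows of length $D$. A block of length $D$ then carries a height straight down to the next row. A block of length $D+1$ also moves it one unit to the right. These two moves suffice to wire the gates.

\subsection{Threshold networks}\label{sec:networks}

Fix $\tau=1/20$, and write $a\approx b$ for $|a-b|\le\tau$.

\begin{definition}[Network]
A \emph{network} has an integer bound $B\ge2$ and variables $v_1,\dots,v_r$, of which the first $N\ge0$ are \emph{inputs}. Every other variable $v$ has a non-empty list of \emph{steps}. A step $(u,\theta,w)$ consists of a variable $u\ne v$, an integer threshold with $|\theta|\le B$, and an integer weight $w\ne0$. The steps of each variable satisfy $\sum|w|\le B/2$. Exactly $N$ non-input variables are designated as \emph{feedback} variables.
\end{definition}

The intended meaning is $v=\sum w\sgn(u-\theta)$, and cyclic dependencies are allowed. We order the steps by variable, and then by position in the list. Their total number is $G$.

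\begin{definition}[Evaluation]
An \emph{evaluation} gives each variable a real value and each step an \emph{increment} in $[-|w|,|w|]$. Each step is either declared \emph{faulty} or given an \emph{orientation} $\sigma\in\{\pm1\}$. We require the following.
\begin{enumerate}[label=(E\arabic*),nosep]
\item Each non-input variable is within $\tau$ of the sum of its increments. Each feedback variable is within $\tau$ of $0$.
\item A step with orientation $\sigma$ and $|u-\sigma\theta|>\tau$ has increment $w\sgn(u-\sigma\theta)$.
\item At most $N$ steps are faulty. Consecutive non-faulty steps have the same orientation.
\item If some step is faulty, then some input has absolute value at least $B-\tau$.
\end{enumerate}
\end{definition}

Negating all values, increments and orientations gives another evaluation.

\paragraph{Boolean gates.} A \emph{test} is an expression $[u>\theta]$ or $[u<\theta]$. It is \emph{true} if the inequality holds with a margin of at least $1/4$, \emph{false} if the reverse inequality holds with that margin, and \emph{undetermined} otherwise. For $w>0$, a \emph{step of weight $w$ on the test} is $(u,\theta,w)$ or $(u,\theta,-w)$, respectively. Under orientation $+1$, its increment is $w$ if the test is true and $-w$ if it is false.

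We negate a test by reversing its inequality. Given tests $T$ and $T'$, let $v$ be a new variable with a step of weight $1$ on each. Under orientation $+1$, the test $[v>1]$ is true if both are true, and false if at least one is false. So it represents $T\wedge T'$, and dually $[v>-1]$ represents $T\vee T'$.

Networks thus simulate circuits, with at most two steps per gate, in Kleene's three-valued logic. Whenever the rules just stated determine the value of a gate, the test that represents it has that value.

\subsection{Gates made of single blocks}

\begin{definition}[Layout]
A \emph{layout} of a network is a single-block instance, including its error $\eps$, with a partition of its domain into cells $(p,p']$. Each cell is a \emph{contact} or a \emph{spacer}, and the following hold.
\begin{enumerate}[label=(L\arabic*),nosep]
\item From left to right, there is one contact of length $B$ for each input. Then, for each step $(u,\theta,w)$ in order, there are contacts $C_1,C_2,C_3$ of lengths $B+\theta/2$, $|w|$ and $B-\theta/2$.
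\item The numbers of spacers between $C_1$ and $C_2$ and between $C_2$ and $C_3$ are both even if $w>0$, and both odd if $w<0$. The number between consecutive steps is odd.
\item The number of agents is the number of spacers plus $G+N$.
\item Every solution $s$ has $|s(C)|<|C|$ for each spacer $C$. Moreover, from $s$ one can compute values for the variables such that:
\begin{itemize}[nosep]
\item each input is within $\tau$ of $s(C)$, where $C$ is its contact;
\item each step $(u,\theta,w)$ has $s(C_1)+s(C_3)\approx u$;
\item each non-input variable is within $\tau$ of the sum of $s(C_2)$ over its steps;
\item each feedback variable is within $\tau$ of $0$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:gate}
Every solution of a layout yields an evaluation of the network in polynomial time.
\end{lemma}

\begin{proof}
Use the values from (L4), and let the increment of a step be $s(C_2)$. Then (E1) holds, and all values are at most $B+\tau$ in absolute value. Each spacer contains a cut. Allot one such cut to each spacer and call all other cuts \emph{spare}. By (L3), there are at most $G+N$ spare cuts.

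Consider a step, and let $\sigma$ be the label at the left end of $C_1$. An even number of spacers lie between $C_1$ and $C_3$. Suppose there were no spare cut from $C_1$ to $C_3$ inclusive. Then both contacts would have label $\sigma$ throughout, giving $2B\le|u|+\tau\le B+2\tau$. This is impossible, so there is such a cut.

The \emph{stretch} of a step runs from the start of its $C_1$ to the start of the next step, or to the end of the domain. Declare the step faulty if its stretch contains more than one spare cut. Otherwise give it orientation $\sigma$. Each stretch has a spare cut, so at most $N$ steps are faulty. If some step is faulty, one of the $N$ input contacts has no cut, which gives (E4). A non-faulty stretch, other than the last one, contains an odd number of spacers and one spare cut. The label is therefore the same at its two ends, which gives (E3).

For (E2), take a non-faulty step. By symmetry assume $\sigma=+1$. Note that $|C_1|-|C_3|=\theta$.
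\begin{itemize}[nosep]
\item If the spare cut is before or inside $C_2$, then $C_3$ is uncut and has label $-1$. Hence $s(C_1)+s(C_3)\le\theta$.
\item If it is inside or after $C_2$, then $C_1$ is uncut and has label $+1$. Hence $s(C_1)+s(C_3)\ge\theta$.
\end{itemize}
So if $u>\theta+\tau$, the spare cut is after $C_2$, and (L2) gives $s(C_2)=w$. If $u<\theta-\tau$, it is before $C_2$, and $s(C_2)=-w$.
\end{proof}

\subsection{A layout with two block lengths}

\begin{lemma}\label{lem:two}
Every network has a layout whose blocks have lengths $D$ and $D+1$. The construction time, $D$ and $1/\eps$ are polynomial in $r+G+B$.
\end{lemma}

\begin{proof}
Let $g=2B+2$ and $D=2rg+4$. Write $(t,x)$ for the point $tD+x$, and call $t$ its \emph{row}. We use rows $0,1,\dots$, divided into $r+N$ consecutive \emph{slots} of $g+1$ rows each.

\paragraph{Columns.} For $0\le i\le r$, \emph{column} $i$ consists of the points $(t,ig)$. We mark these points and join consecutive ones by blocks of length $D$. The space between columns $i-1$ and $i$ is the \emph{lane} of $v_i$.

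\paragraph{Crossings.} A \emph{crossing} is a sequence of marked points that leads from the left column of a lane to its right column, by moves of two kinds.
\begin{itemize}[nosep]
\item A \emph{drift} goes from $(t,x)$ to $(t+1,x+1)$. We join these points by a block of length $D+1$.
\item A \emph{contact} of length $\ell$ goes from $(t,x)$ to $(t,x+\ell)$. It adds no block.
\end{itemize}
The first $r$ slots belong to $v_1,\dots,v_r$. The last $N$ are additional slots for the feedback variables. Each slot has one crossing in the lane of its variable, which starts in the first row of the slot.
\begin{itemize}[nosep]
\item For an input, it makes $g-B$ drifts and then a contact of length $B$.
\item For any other variable, it makes three drifts and a contact of length $|w|$ for each step in turn. It then drifts to the right column. Since $\sum(|w|+3)\le2B$, there are at least two final drifts.
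\item In the additional slot of a feedback variable, it makes $g$ drifts.
\end{itemize}
If the contact of a step $(u,\theta,w)$ is in row $t$, we also add a crossing in the lane of $u$, starting in row $t-1$. It makes a contact of length $B+\theta/2$, two drifts, and a contact of length $B-\theta/2$.

No lane is used by two crossings in the same row, and no row has two contacts. The cells are the intervals between consecutive marked points. The contacts are cells and satisfy (L1). All other cells are spacers.

\paragraph{Parity.} In a row $t$ that has a contact, we may mark the extra point $(t,rg+1)$ and join it to $(t-1,rg)$ by a block of length $D+1$. Such rows have $t\ge1$. This adds one spacer between that contact and the next, so we can arrange (L2).

\paragraph{Counting.} The columns have $r+1$ more points than blocks. Each extra point comes with one block. A crossing with $c$ contacts has $c-1$ more interior points than blocks. There are $r+G+N$ crossings, and the number of cells is one less than the number of points. Hence
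\[
\#\text{cells}-n=r+\#\text{contacts}-(r+G+N),
\]
which is (L3).

\paragraph{Values.} Set $\eps=\tau/(n(D+1))$. In a solution, the sum of $|s(I)|$ over all blocks is then at most $\tau$. So along a path of blocks and contacts that repeats no block, $F$ changes by the signed sum of $s(C)$ over the contacts, up to an error of $\tau$.

Give $v_i$ the value $F(0,ig)-F(0,(i-1)g)$. For any crossing of its lane, follow the left column down, take the crossing, and follow the right column back. This shows that $v_i$ is within $\tau$ of the sum of $s(C)$ over the contacts of the crossing. All four identities in (L4) follow.

It remains to check that $|s(C)|<|C|$ for each spacer $C$. There are four kinds.
\begin{enumerate}[nosep]
\item $C$ spans a whole lane. Going through the crossing in that variable's own slot gives $|s(C)|\le B+\tau<g$.
\item $C$ joins a column to an interior point of a crossing. Consider the part of the crossing between that column and that point. It includes a drift, since $C$ is not a contact. If its contacts have total length $\ell$, then $|C|\ge\ell+1$ and $|s(C)|\le\ell+\tau$.
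\item $C$ joins $(t,rg)$ to the extra point. Then $|s(C)|\le\tau<1=|C|$.
\item $C$ joins the last point of row $t$ to $(t+1,0)$. Since $F(t+1,0)\approx F(t,0)$, we have $|s(C)|\le rg+1+\tau$, whereas $|C|\ge rg+3$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of correctness}\label{sec:tucker}

By Lemmas~\ref{lem:gate} and~\ref{lem:two}, Theorem~\ref{thm:hard} follows from the next lemma.

\begin{lemma}
From an instance $\lambda$ of \textsc{high-D-Tucker} one can construct in polynomial time a network, with polynomially bounded $B$, such that every evaluation yields a solution to $\lambda$.
\end{lemma}

\begin{proof}
Let $K=5N^2$, $Q=3K$ and $B=4Q$, and call the inputs $x_1,\dots,x_N$. For integers $|k|\le K$, define $z^k(x)\in[8]^N$ by
\[
z^k(x)_i=1+\bigl|\{a\in\{-3,\dots,3\}: x_i>aQ+k\}\bigr|.
\]
Since $2K<Q$, these points are pairwise within $\ell_\infty$-distance $1$. For a label $l$, let $e_i(l)$ be $1$ if $l=i$, be $-1$ if $l=-i$, and be $0$ otherwise.

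For each $j\in[K]$ we build a \emph{simulator} on consecutive variables. It computes $\lambda(z^j(x))$ from the tests $[x_i>aQ+j]$. For each $i$ it has two output variables, each with one step of weight $1$. The first, $\alpha_{j,i}$, is on the test ``the label is not $-i$''. The second, $\beta_{j,i}$, is on the test ``the label is $i$''. The feedback variable $f_i$ has the $2K$ steps $(\alpha_{j,i},0,1)$ and $(\beta_{j,i},0,1)$. Their threshold is $0$, so their orientation does not matter.

Fix an evaluation. If no step is faulty, all orientations agree, and we may assume they are $+1$. Call $j$ \emph{good} if both of the following hold.
\begin{itemize}[nosep]
\item No step of simulator $j$, and no feedback step that reads it, is faulty. By (E3), the steps of the simulator then have a common orientation $\sigma_j$.
\item $|\sigma_jx_i-aQ-j|\ge1/4$ for all $i$ and $a$.
\end{itemize}
At most $N$ indices violate the first condition. The integers $\sigma_j(aQ+j)$ are distinct for distinct $j$, so each coordinate makes at most one further index violate the second. Thus at least $K-2N$ indices are good.

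For a good $j$, multiplying all values by $\sigma_j$ turns the simulator into a correct computation on $\sigma_jx$. Its two steps in $f_i$ therefore contribute $2\sigma_je_i(\lambda(z^j(\sigma_jx)))$. If $\sigma_j=-1$, then some step is faulty, so by (E4) the point $z^{-j}(x)$ has a coordinate equal to $1$ or $8$. Also $z^j(-x)=\overline{z^{-j}(x)}$, and hence $-\lambda(z^j(-x))=\lambda(z^{-j}(x))$. For either orientation, the contribution is $2e_i(l_j)$, where $l_j=\lambda(z^{\sigma_jj}(x))$.

For some $i$, at least $(K-2N)/N=5N-2$ good indices have $l_j\in\{i,-i\}$. Suppose all such labels had the same sign. Then the increments of $f_i$ would sum to at least $2(5N-2)-2\cdot2N\ge2$ in absolute value, contradicting (E1). So two of the points $z^k(x)$ have opposite labels, and we find them by enumeration.
\end{proof}

\section{Algorithms for single-block valuations}

\subsection{One block length}

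\begin{proposition}\label{prop:one}
If all blocks have the same length, an exact solution with at most $n$ cuts can be found in polynomial time.
\end{proposition}

\begin{proof}
Sort the blocks from left to right, and bisect the first. Suppose that $s$ is defined up to the right end of $I_{i-1}$ and that $s(I_{i-1})=0$. To balance $I_i$ we need $s(I_i\setminus I_{i-1})=s(I_{i-1}\setminus I_i)$. These two intervals have the same length $\ell$, so the target lies in $[-\ell,\ell]$. Continuing the current label and making at most one cut achieves any such target. All cuts are integer multiples of $1/(2q)$, where $q$ is a common denominator of the endpoints.
\end{proof}

\subsection{An algorithm with running time $2^{O(1/\eps)}\poly(L)$}

\begin{theorem}\label{thm:alg}
Single-block $\eps$-\ch\ can be solved deterministically in time $2^{O(1/\eps)}\poly(L)$, where $L$ is the input length.
\end{theorem}

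\paragraph{High-level description.} We run a dynamic program on a recursive subdivision of the domain. The obstacle is that a split point may lie in blocks of very many different lengths, and each length seems to need $1/\eps$ bits of information. However, every constraint removes some of the freedom of $F$, and this freedom can be spent only once. We use this to find split points at which $O(1/\eps)$ bits suffice for all lengths together.

Throughout, $\delta=1/\lceil10^4/\eps\rceil$, and the constants in $O(\cdot)$ are absolute.

\subsubsection{Separated links are few}

A \emph{link} is an open interval $I\subseteq[0,1]$ with a \emph{scale} $t(I)\ge|I|$, which is a power of two. Families of links may contain repetitions. For a family $\cH$ and $\eta\in[0,1]$, let $d^\eta_\cH$ be the shortest-path distance on $[0,1]$ under the following costs. Walking costs the distance walked. Jumping between the endpoints of a link $I\in\cH$ costs $\eta t(I)$. Then $d^\eta_\cH(x,y)\ge\eta|x-y|$, and deleting links cannot decrease distances. Let $\cH_{<t}$ denote the links of scale below $t$.

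\begin{definition}
For $\eta>0$, a family $\cH$ is \emph{$\eta$-separated} if it can be divided into groups, and one endpoint of each link chosen as its \emph{tail}, as follows.
\begin{itemize}[nosep]
\item The groups are indexed by distinct pairs $(t,k)$ with $k\in\mathbb Z$. The links of group $(t,k)$ have scale $t$ and lie within distance $2t$ of the point $kt/2$.
\item The tail of a link of scale $t$ is at $d^\eta_{\cH_{<t}}$-distance at least $20\eta t$ from its other endpoint, and from the tail of every other link in its group.
\end{itemize}
\end{definition}

Subfamilies of an $\eta$-separated family are again $\eta$-separated.

\begin{lemma}\label{lem:few}
If $\cH$ is $\eta$-separated and its links lie in an interval $W$, then $\sum_{I\in\cH}t(I)=O(|W|/\eta)$.
\end{lemma}

\begin{proof}
Split the groups into $150$ classes according to $\log_2t\bmod3$ and $k\bmod50$. It suffices to treat one class. Distinct scales now differ by a factor of at least $8$. Tails of scale $t$ in different groups are at least $21t$ apart on the line. So any two tails of scale $t$ are at $d^\eta_{\cH_{<t}}$-distance at least $20\eta t$.

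We go through the scales in increasing order. At scale $t$, put $\rho=\eta t$. Let $X$ be the metric graph formed by $W$ and the smaller links, each an edge whose length is its cost. We maintain a finite metric tree $\Gamma$ with a $1$-Lipschitz map to $X$, such that every point of $W$ is within distance $\rho$ of its image. Initially $\Gamma=W$.

Suppose there are $c\ge1$ links of scale $t$. We add them to $X$ and construct a tree that is shorter by at least $c\rho/6$, and whose image is within $8\rho$ of every point of $W$. This tree is valid for the next scale. Summing over the scales gives $\sum_I\eta t(I)/6\le|W|$, as required.

\emph{Trimming.} Root $\Gamma$ anywhere. Let $\Gamma'$ consist of the points that have a descendant at distance at least $\rho$. The endpoints of a link are $20\rho$ apart, so $\Gamma$ has diameter at least $18\rho$. Hence $\Gamma'$ is a subtree with $\ell\ge1$ leaves other than the root. Below these leaves we have removed disjoint paths of length $\rho$, so $|\Gamma'|\le|\Gamma|-\ell\rho$. Every point of $W$ is within $2\rho$ of the image of $\Gamma'$. If $\ell\ge c/6$, we are done.

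\emph{Exchanging.} Otherwise $\Gamma'$ has at most $2\ell<c/3$ points of degree other than two. For the $i$th link of scale $t$, choose $a_i,b_i\in\Gamma'$ whose images are within $2\rho$ of its tail and of its other endpoint, respectively. Let $A_i$ be the closed ball of radius $6\rho$ about $a_i$ in $\Gamma'$. In the tree, $a_i$ is at distance at least $16\rho$ from $b_i$ and from every other $a_j$. So the balls are disjoint and $b_i\notin A_i$.

More than $2c/3$ of the balls contain only points of degree two. Each of these consists of two arcs of length $6\rho$ that meet at $a_i$. On their indices, draw an arrow from $i$ to $j$ when $b_i\in A_j$. This graph has no loops and out-degree at most one, so it is $3$-colorable. Take an independent set $U$ with $|U|\ge2c/9$.

Delete the $2|U|$ open arcs of the balls in $U$. This leaves $2|U|+1$ components, including the isolated points $a_i$ for $i\in U$. Join each such $a_i$ to $b_i$ by a new edge of length $5\rho$, mapped to a path through the $i$th link. The result is a forest with $|U|+1$ components. Restoring $|U|$ suitable arcs makes it a tree. Its length is $|\Gamma'|-|U|\rho\le|\Gamma|-c\rho/6$. Every deleted point was within $6\rho$ of a retained point $a_i$, so every point of $W$ is within $8\rho$ of the new image.
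\end{proof}

\subsubsection{Replacing the agents by links}

\begin{lemma}\label{lem:replace}
In polynomial time one can compute a $\delta$-separated family $\cH$ of at most $n$ links with the following property. If $|s(J)|\le56\delta t(J)$ for all $J\in\cH$, then $|s(I)|\le\eps|I|$ for every block $I$.
\end{lemma}

\begin{proof}
Assign each block $I$ to a window $[kt/2,kt/2+t]$ that contains it, where $t$ is the power of two with $2|I|\le t<4|I|$. Process the non-empty windows in increasing order of $t$.

For a window of length $t$, use the distance $d^\delta_{\cH_{<t}}$. Among the endpoints of its blocks, choose a maximal set $Z$ of points at pairwise distance at least $20\delta t$. Move each endpoint to a point of $Z$ within distance $20\delta t$. The blocks become the edges of a graph on $Z$, possibly with loops. In each connected component choose a center. Join every other vertex to the center by a link of scale $t$, with that vertex as its tail. These links form group $(t,k)$, and they are no more numerous than the blocks of the window. The family is $\delta$-separated by the choice of $Z$.

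The two endpoints of a block $I$ are now at $d^\delta_\cH$-distance at most $(20+2+20)\delta t\le168\delta|I|$. Under the stated assumption, $F$ is $56$-Lipschitz for $d^\delta_\cH$. So $|s(I)|\le9408\delta|I|\le\eps|I|$.
\end{proof}

Fix this family $\cH$. By the Hobby--Rice theorem, there is a labeling $s^*$ with at most $n$ cuts and $s^*(J)=0$ for all $J\in\cH$. We use it only in the analysis. Its integral $F^*$ is $1$-Lipschitz for $d^0=d^0_\cH$.

\subsubsection{Choosing the split points}

Fix an ordering of $\cH$ by non-decreasing scale, and let $a_I$ be the left endpoint of $I$. For a link $I\ni x$, define
\[
\Delta_I(x)=\min\Bigl(d^0(a_I,x),\ \min_{J\ni x,\ J\text{ earlier than }I}d^0(a_I,a_J)\Bigr)\le t(I).
\]
This bounds how well $F^*(a_I)$ can be predicted from $F^*(x)$ and the earlier links through $x$. Let $E=\{\delta,2\delta,4\delta,\dots\}\cap(0,1]$, and put
\[
c_I(x)=1+\bigl|\{\eta\in E:\Delta_I(x)\ge20\eta t(I)\}\bigr|.
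\]
Then
\begin{equation}\label{eq:delta}
\Delta_I(x)<10\cdot2^{c_I(x)}\,\delta t(I).
\end{equation}

\begin{lemma}\label{lem:split}
Given an interval $P\subseteq[0,1]$, one can find in polynomial time a point $x$ in its middle third such that
\[
\sum_{I\ni x,\ t(I)\le|P|}c_I(x)=O(1/\delta).
\]
\end{lemma}

\begin{proof}
We show that the integral of the sum over $x\in P$ is $O(|P|/\delta)$. All links involved lie in an interval of length $3|P|$. By Lemma~\ref{lem:few}, the terms $1$ in $c_I(x)$ contribute $O(|P|/\delta)$.

Now fix $\eta\in E$, and say that $I\ni x$ is \emph{counted at $x$} if $\Delta_I(x)\ge20\eta t(I)$. For each scale $t\le|P|$ and each non-empty interval $P\cap[kt/2,(k+1)t/2)$, choose a point $x$ in it at which the most links of scale $t$ are counted. Make those links group $(t,k)$ of a new family, with their left endpoints as tails.

This family is $\eta$-separated. Two tails in one group are at $d^0$-distance at least $20\eta t$, by the definition of $\Delta$ for the later link. Next, consider a path from $a_I$ to the right endpoint of $I$ that uses only links of smaller scale. It either visits $x$ or jumps along an earlier link $J\ni x$, in which case it visits $a_J$. So its cost is at least $\Delta_I(x)\ge20\eta t$.

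The contribution of $\eta$ to the integral is at most the sum of $t(I)/2$ over the new family. By Lemma~\ref{lem:few}, this is $O(|P|/\eta)$. Summing over $\eta\in E$ gives $O(|P|/\delta)$.

To find $x$, note that $d^0(a_I,x)=\min_e(d^0(a_I,e)+|e-x|)$, where $e$ ranges over the endpoints of links. So the sum can change only at the points $e$ and $e\pm(20\eta t(I)-d^0(a_I,e))$. These divide the middle third into polynomially many intervals, and we take the best midpoint.
\end{proof}

Starting from $[0,1]$, we split an interval at the point given by Lemma~\ref{lem:split} whenever its interior contains two distinct link endpoints. Each child has between $1/3$ and $2/3$ of the length of its parent. The resulting tree has height $h_0=O(L)$ and $O(nL)$ nodes. All split points have polynomial bit length.

\subsubsection{The dynamic program}

Let $\gamma=\delta/(h_0+2)$. A link is \emph{short} for a node $P=[p,q]$ if it contains $p$ or $q$ and has scale at most $|P|/3$. The \emph{signature} of a labeling $s$ of $P$ consists of:
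\begin{enumerate}[nosep]
\item its number of cuts, and its first and last labels;
\item the integer $\lfloor s(P)/(\gamma|P|)\rfloor$;
\item the \emph{profile} $\lfloor s([p,p+k\delta|P|])/(\delta|P|)\rfloor$ for $k=0,\dots,1/\delta$;
\item the \emph{reading} $\lfloor s(I\cap P)/(\delta t(I))\rfloor$ of each short link $I$.
\end{enumerate}
The labeling is \emph{admissible} if it has at most $n$ cuts and satisfies two conditions.
\begin{enumerate}[label=(A\arabic*),nosep]
\item $|s(I)|\le56\delta t(I)$ for every link $I\subseteq P$.
\item For every short link $I$, containing the endpoint $x$ of $P$,
\[
|s(I\cap P)-s(J\cap P)|\le\Delta_I(x)+56\delta t(I).
\]
Here $J$ is a fixed earlier link that attains the minimum in $\Delta_I(x)$, so $J$ is also short. If only $x$ attains the minimum, we take $J=\emptyset$.
\end{enumerate}

We compute a table for each node, from the leaves upwards. A leaf is divided into at most two parts by a link endpoint in its interior. Its \emph{candidates} are the labelings that have at most two cuts inside each part, at points that divide the part into $4/\gamma$ equal pieces. The candidates of an internal node are all concatenations of entries from the tables of its children. In both cases we discard inadmissible candidates, and keep one candidate for each remaining signature. We output any entry of the root table.

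\begin{lemma}\label{lem:size}
Each table has $2^{O(1/\delta)}\poly(L)$ entries.
\end{lemma}

\begin{proof}
The first two items of a signature have $O(n/\gamma)$ possible values. Consecutive entries of a profile differ by at most one, so there are at most $3^{1/\delta}$ profiles.

Reveal the readings at an endpoint $x$ of $P$ in the order of the links. By (A2) and \eqref{eq:delta}, the reading of $I$ has at most
\[
2\Delta_I(x)/(\delta t(I))+115\le2^{8c_I(x)}
\]
possible values, given the earlier ones. If $x\in\{0,1\}$, there are no readings. Otherwise $x$ is the split point of an ancestor of $P$, and Lemma~\ref{lem:split} bounds the product of these numbers by $2^{O(1/\delta)}$.
\end{proof}

\subsubsection{Correctness of the algorithm}

For a labeling $s$ and an interval $J$, call $|s(J)-s^*(J)|$ the \emph{error} on $J$.

\begin{lemma}\label{lem:invariant}
The table of each node $P=[p,q]$, of height $h$, contains a labeling with these properties.
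\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item It has the same first and last labels as $s^*$ on $P$, and no more cuts.
\item Its error on $P$ is at most $(h+2)\gamma|P|\le\delta|P|$.
\item Its error on $[p,y]$ is at most $8\delta|P|$, for every link endpoint $y\in P$.
\item The reading of each short link $I$ equals $\lfloor v/(\delta t(I))\rfloor$ for some $v$ with $|v-s^*(I\cap P)|\le27\delta t(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. Two labelings with the same profile have integrals within $2\delta|P|$ of each other on every prefix of $P$. So replacing a candidate by one with the same signature preserves (i) and (iv). It adds at most $\gamma|P|$ to the error in (ii), and at most $2\delta|P|$ to the error in (iii). It therefore suffices to find a candidate that satisfies (i), (iv), (A1) and (A2), with errors at most $(h+1)\gamma|P|$ in (ii) and $6\delta|P|$ in (iii).

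Condition (A2) follows from (iv). Indeed, $F^*$ takes the same value at both ends of a link. Hence
\[
|s^*(I\cap P)-s^*(J\cap P)|=|F^*(a_I)-F^*(a_J)|\le\Delta_I(x),
\]
where $a_J$ means $x$ if $J=\emptyset$. By (iv), the errors on $I\cap P$ and $J\cap P$ are each at most $28\delta t(I)$.

\emph{Leaves.} On each part, use no cut if $s^*$ has none there, one cut if it has an odd number, and two cuts otherwise. We can match the first and last labels of $s^*$, and make the error at most $\gamma$ times the length of the part. Every link meets the leaf in a union of parts, up to endpoints. All the requirements follow.

\emph{Internal nodes.} Concatenate the labelings given by induction for the two children. Property (i) holds, and the error on $P$ is at most $(h+1)\gamma|P|$. The error on a prefix $[p,y]$ is at most $\frac23(1+8)\delta|P|=6\delta|P|$.

Let $Q$ be a child, and let $I$ be a link that contains an endpoint of $Q$. If $I$ is short for $Q$, the error on $I\cap Q$ is at most $28\delta t(I)$ by (iv). Otherwise $|Q|<3t(I)$, and by (ii) and (iii) the error is at most $9\delta|Q|\le27\delta t(I)$.

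A link inside $P$ that contains the split point thus has error at most $56\delta t(I)$. Every other link inside $P$ lies in a child, whose labeling is admissible. This gives (A1). Finally, if $I$ is short for $P$, then $I\cap P$ lies in one child $Q$. If $I$ is short for $Q$, its reading is inherited. Otherwise we may take $v=s(I\cap Q)$. This gives (iv).
\end{proof}

By Lemma~\ref{lem:invariant}, the root table is non-empty. By (A1) and Lemma~\ref{lem:replace}, each of its entries is a solution. By Lemma~\ref{lem:size}, all tables are computed in time $2^{O(1/\eps)}\poly(L)$. This proves Theorem~\ref{thm:alg}.

\section{The dependence on $\eps$ is optimal}\label{sec:eol}

\begin{theorem}\label{thm:eol}
There is a polynomial-time reduction from \eol\ instances of size $m$ to single-block $\eps$-\ch\ instances with $O(m)$ agents and $\eps=\Omega(1/m)$.
\end{theorem}

To turn this into a lower bound we need an assumption.

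\begin{hypothesis}\label{hyp}
For some $\beta>0$, no algorithm solves \eol\ in time $O(2^{\beta m})$.
\end{hypothesis}

\begin{corollary}\label{cor:tight}
Under Hypothesis~\ref{hyp}, single-block $\eps$-\ch\ has no algorithm with running time $2^{o(1/\eps)}\poly(L)$. It is solvable in polynomial time for $\eps=\Omega(1/\log n)$, but not for any $\eps=o(1/\log n)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:eol}, and the positive claim from Theorem~\ref{thm:alg}. Suppose there is a polynomial-time algorithm for some $\eps(n)=o(1/\log n)$. Fix $\beta>0$ and run it on $2^{\lceil\beta m\rceil}$ disjoint copies of the instance from Theorem~\ref{thm:eol}. Then $\eps(n)=o(1/m)$, and some copy receives no more cuts than it has agents. For large $m$ this solves \eol\ in time $2^{O(\beta m)}$, with a constant independent of $\beta$.
\end{proof}

Hypothesis~\ref{hyp} is a version without logarithmic slack of the exponential time hypothesis for PPAD \cite{BPR}. The original conjecture says that instances with $\widetilde O(k)$ gates need time $2^{\widetilde\Omega(k)}$. Under that conjecture, Theorem~\ref{thm:eol} still excludes time $2^{O(\eps^{-c})}\poly(L)$ for every $c<1$.

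Theorem~\ref{thm:eol} follows from Lemma~\ref{lem:gate} and the two lemmas below.

\subsection{A compact layout}

\begin{lemma}
A network with no inputs and at most two steps per variable has a layout with $O(G)$ agents and $\eps=\Omega(1/(GB))$.
\end{lemma}

\begin{proof}
Starting at $0$, place the contacts as in (L1). Separate consecutive contacts by one or two spacers of length $5B$, as (L2) requires. The domain has length $M=O(GB)$.

We color the endpoints of the cells. There is a ground color $o$, and each step has two colors $z$ and $y$ of its own. We identify each variable with the color $y$ of its last step. For a step $(u,\theta,w)$, the ends of $C_1$, $C_2$ and $C_3$ are colored $(o,z)$, $(y',y)$ and $(z,u)$. Here $y'$ is $o$ for the first step of a variable, and is the color $y$ of the preceding step otherwise. A point between two spacers has color $o$.

Join the leftmost point of each color to every other point of that color by a block. There are $3G$ contacts and $2G+1$ colors, so (L3) holds.

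Let $\eps=\tau/(4M)$, and give each variable the value of $F$ at the leftmost point of its color. At every colored point, $F$ is within $\tau/4$ of its value at the leftmost point of that color. The point $0$ has color $o$. Each identity in (L4) involves at most four points, so these identities hold. Finally, following contacts from the ground color shows that $|F|\le2B$ at every colored point. So each spacer has $|s(C)|\le4B<|C|$.
\end{proof}

\subsection{A network of linear size}

\begin{lemma}
From an \eol\ instance of size $m$ one can construct a network with $B=8$, no inputs, $O(m)$ steps and at most two steps per variable, such that every evaluation yields a solution.
\end{lemma}

\begin{proof}
There are no inputs, so no step is faulty, and we may assume that all orientations are $+1$. The main variables are two registers $X,Y$, with $k$ variables each, and two control variables $p,q$. Each has a single step of weight $4$, on the output of a circuit that we call its \emph{drive}. All circuits are evaluated in three-valued logic, as in Section~\ref{sec:networks}. A variable whose drive is true is within $\tau$ of $4$, and we call it \emph{high}. One whose drive is false is within $\tau$ of $-4$, and we call it \emph{low}.

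The idea is that $q$ selects which register holds its contents. The variable $p$ selects whether the other register copies those contents or moves along an edge.

Let $\mux(c;a,b)=(c\wedge a)\vee(\neg c\wedge b)\vee(a\wedge b)$. This equals $a$ if $c$ is true, and $b$ if $c$ is false. If $a$ and $b$ have the same determined value, it has that value regardless of $c$. Define
\begin{gather*}
x_i=[X_i>0],\qquad y_i=[Y_i>0],\qquad
\mathsf{copy}=[p<-1],\qquad \mathsf{src}=\textstyle\bigwedge_i\neg y_i,\\
\mathsf{ok}_X=\textstyle\bigwedge_i([X_i>1]\vee[X_i<-1]),\qquad
\mathsf{ok}_Y=\textstyle\bigwedge_i([Y_i>1]\vee[Y_i<-1]),\\
\mathsf{agree}=\mux\bigl(\mathsf{copy};\ x=y,\ y=S(x)\wedge x=P(y)\bigr).
\end{gather*}
If $\mathsf{ok}_X$ is not false, then $x$ is determined. If all drives of $X$ are determined, then $\mathsf{ok}_X$ is true and $x$ equals the vector of drives. The same holds for $Y$. The drives are
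\begin{align*}
X_i&\leftarrow\mux\bigl([q>0];\ x_i,\ \mux(\mathsf{copy};y_i,P(y)_i)\bigr),\\
Y_i&\leftarrow\mux\bigl([q>0];\ \mux(\mathsf{copy};x_i,S(x)_i),\ y_i\bigr)\wedge[q>-3],\\
p&\leftarrow\mux\bigl([q<-2];\ \neg\mathsf{src},\ [p>0]\vee[q>2]\bigr),\\
q&\leftarrow R=R_1\wedge R_2\wedge R_3\wedge R_4\wedge R_5,
\end{align*}
where
\begin{gather*}
R_1=[p<1],\qquad R_2=\mathsf{ok}_X\vee[q<-1],\qquad R_3=\mathsf{ok}_Y\vee[q>1],\\
R_4=\mathsf{agree}\vee[q>1]\vee[q<-1],\qquad R_5=\mathsf{copy}\vee\neg\mathsf{src}\vee[q>1].
\end{gather*}
These circuits have $O(m)$ gates in total.

If $R$ were true, then $q$ would be high, $p$ would be high, and $R_1$ would be false. If $R$ were false, then $q$ and all $Y_i$ would be low. Then $\mathsf{src}$ would be true and $p$ would be low, so all five $R_j$ would be true. Hence $R$ is undetermined: \emph{no $R_j$ is false, and not all are true}. In particular, the drive of $p$ is not true.

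When $|q|\le7/4$, the drive of $p$ equals $[p>0]$. So either $p$ is low or $|p|<1/4$. Therefore
\begin{equation}\label{eq:star}
|q|\le7/4\quad\Longrightarrow\quad\mathsf{copy}\text{ is determined and }R_1\text{ is true.}
\end{equation}

\paragraph{Case 1: $q\ge1/4$.} Here $R_2=\mathsf{ok}_X$, so $x$ is determined. The drive of $X$ is $x$, so $R_2$ is true. The drive of $p$ is not true, so $p<1/4$ and $R_1$ is true. If $[q>1]$ were true, all $R_j$ would be true. So $q<5/4$, and \eqref{eq:star} applies. The drive of $Y$ is then determined, and $R_3$ is true.

If $\mathsf{copy}$ were true, then $y=x$ and all $R_j$ would be true. So $\mathsf{copy}$ is false and $y=S(x)$. Suppose that $P(y)=x$. Then $R_4$ is true. Also $y\ne0$, because $P(0)=0\ne S(0)$, so $R_5$ is true as well. This is impossible. Hence $P(S(x))\ne x$, and $x$ is a solution.

\paragraph{Case 2: $|q|<1/4$.} Since $R_2$ and $R_3$ are not false, $x$ and $y$ are determined. By \eqref{eq:star}, $R_1$ is true, and $R_4=\mathsf{agree}$ and $R_5$ are determined, hence true. As $\mathsf{agree}$ is true, the two alternatives selected by $[q>0]$ coincide in each drive of $X$ and $Y$. These drives are thus determined, so $R_2$ and $R_3$ are true. This case is impossible.

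\paragraph{Case 3: $q\le-1/4$.} Here $R_3=\mathsf{ok}_Y$, so $y$ is determined.

Suppose that $y=0$. Then all $Y_i$ are low. Since $R_5=\mathsf{copy}$ is not false, $[p>0]$ is false. Both alternatives in the drive of $p$ are then false, so $p$ is low. Thus $\mathsf{copy}$ is true, $X$ is driven to $y$, and all $R_j$ are true. This is impossible, so $y\ne0$ and $R_5$ is true.

The drive of $p$ is not true, so neither $[q<-2]$ nor $[p>0]$ is true. Hence $R_1$ and $[q>-3]$ are true. The drive of $Y$ is $y$, so $R_3$ is true. If $[q<-1]$ were true, all $R_j$ would be true. So $q>-5/4$, and \eqref{eq:star} applies. The drive of $X$ is then determined, and $R_2$ is true. It follows that $\mathsf{agree}$ is not true. This forces $\mathsf{copy}$ to be false, $x=P(y)$ and $S(x)\ne y$. Hence $S(P(y))\ne y\ne0$, and $y$ is a solution.
\end{proof}

\section{Future directions}

We have not determined how the single-block problem depends on the number of cuts. It is PPA-complete with $n+n^{1-\gamma}$ cuts, and easy with $2n-O(1)$ cuts \cite{FHSZ}. What is the least constant $c$ for which $cn$ cuts make it easy? It would also be interesting to know whether hardness for two block lengths extends to divisions into three or more portions. Our gates rely on the fact that the parity of the number of cuts determines the label, and this fails with three labels.

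\end{document}
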